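\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}

\title{Random walks maximizing the probability\\ to leave a ball in $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q_p(x)$ be the supremum of $\P\{\max_k\|M_k\|\ge x\}$ over martingales in
$L_p$, $2\le p<\infty$, which start at $0$ and have differences
$\|X_k\|\le a_k$ with $\sum a_k^2\le1$. We determine $Q_p$ up to an absolute
constant factor. It equals $1$ for $x^2\le p-1$, and for $y=x^2-(p-1)>0$
\[
Q_p(x)\le e^{-y/2},\qquad Q_p(x)\asymp\frac{e^{-y/2}}{1+y^{3/2}/x^2}.
\]
For $n$ steps of length at most $1$ and $\sqrt n\ll x\ll n$ we find the exact
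asymptotics of the extremal probability and a random walk which attains it.
In Hilbert space we do the same for $x$ of order $\sqrt n$. We also extend
Freedman's inequality to $L_p$ with its exponent unchanged.
\end{abstract}

\section{Introduction and results}

Let $2\le p<\infty$ and let $\|\cdot\|$ be the norm of the real space
$L_p=L_p[0,1]$. By a random walk we mean an $L_p$-valued martingale
$(M_0,\dots,M_n)$ with respect to a filtration $(\F_k)$, such that $M_0=0$ and
the differences $X_k=M_k-M_{k-1}$ satisfy $\|X_k\|\le a_k$ for some non-random
$a_k>0$. We ask how likely such a walk can be to leave a ball of radius $x>0$.
Put
\begin{align*}
Q_p(x)&=\sup\Big\{\P\{\max_{k\le n}\|M_k\|\ge x\}:\
 n\ge1,\ a_1^2+\dots+a_n^2\le1\Big\},\\
D_{n,p}(x)&=\sup\Big\{\P\{\max_{k\le n}\|M_k\|\ge x\}:\ a_1=\dots=a_n=1\Big\}.
\end{align*}
Thus $Q_p$ is the best possible right-hand side in the Hoeffding--Azuma
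inequality for $L_p$. For $p<2$, steps with disjoint supports show that
$Q_p\equiv1$.

The one-sided problem on the line is solved. Let $D_n(x)$ be the supremum of
$\P\{\max_{k\le n}M_k\ge x\}$ over real martingales with $M_0=0$ and
$|X_k|\le1$. Let $R_k=\ve_1+\dots+\ve_k$, where the $\ve_i$ are independent
Rademacher variables. Bentkus \cite{Ben01} showed that
\begin{equation}\label{bentkus}
D_n(x)=\P\{\max_{k\le n}R_k\ge x\}\qquad\text{for integer }x,
\end{equation}
and Dzindzalieta \cite{Dz13} found $D_n(x)$ and the maximizing walks for all
real $x$.

In $L_p$ a walk has a second way to move away from the origin. Let $\rho_k$ be
the $k$th Rademacher function on $[0,1]$. Put $e_k=M_{k-1}/\|M_{k-1}\|$, or
$e_k\equiv1$ if $M_{k-1}=0$. We use two kinds of steps of length $1$:
\begin{itemize}
\item[$i)$] the \emph{radial} step $X_k=\ve_ke_k$;
\item[$ii)$] the \emph{tangential} step $X_k=\ve_k\rho_ke_k$.
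\end{itemize}
If all steps are of these kinds, then $M_{k-1}$ is a function of
$\rho_1,\dots,\rho_{k-1}$. Hence a radial step changes the norm $r$ to
$|r+\ve_k|$, and a tangential step changes it to the non-random value
\[
T(r)=\Big(\frac{|r+1|^p+|r-1|^p}{2}\Big)^{1/p}.
\]
Comparison with $p=2$ and Taylor's formula give
\begin{equation}\label{T}
T(r)^2-r^2\ge1,\qquad \lim_{r\to\infty}\big(T(r)^2-r^2\big)=p-1 .
\end{equation}
All our lower bounds come from walks made of these two steps. The main result
is as follows.

\begin{theorem}\label{main}
If $x^2\le p-1$, then $Q_p(x)=1$. If $y=x^2-(p-1)>0$, then
\begin{equation}\label{exp}
Q_p(x)\le e^{-y/2}=e^{(p-1)/2}\,e^{-x^2/2}
\end{equation}
and, with an absolute constant $C$,
\begin{equation}\label{order}
\frac1{\sqrt{2\pi}}\,\frac{e^{-y/2}}{1+y^{3/2}/x^2}\ \le\ Q_p(x)\ \le\
C\,\frac{e^{-y/2}}{1+y^{3/2}/x^2}.
\end{equation}
\end{theorem}

So the exponent $x^2/2$ is the same as on the line, and for every $p$ the
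factor $e^{(p-1)/2}$ in \eqref{exp} cannot be lowered. By \eqref{order}, the
bound \eqref{exp} has the right order as long as $y=O(p^{2/3})$. It misses a
factor of order $1/x$ once $y\ge p$.

For equal bounds we obtain exact asymptotics. Put
\[
s_p=\sqrt{(p-1)(p-2)},\qquad \kappa=\frac{s_p}{p-1},\qquad
N_p=\frac{2}{1+\kappa}\exp\Big\{s_p-\frac{p-2}{2}\Big\}.
\]
Given $0<x<n$, define $\lambda$ by $\tanh\lambda=x/n$. Let $RW_{n,x}$ be the
walk which makes a tangential step whenever its norm is less than
$s_p/\lambda$, and a radial step otherwise.

\begin{theorem}\label{asym}
Fix $p$, and let $x/\sqrt n\to\infty$ and $x/n\to0$. Then
\[
D_{n,p}(x)\ \sim\ \P\{RW_{n,x}\text{ reaches a norm}\ge x\}\ \sim\ N_p\,D_n(x).
\]
\end{theorem}

We have $N_2=2$, and $e^{(p-1)/2}\le N_p\le2e^{(p-1)/2}$ in general. The
constants come from the even function given for $s\ge0$ by
\begin{equation}\label{F}
F(s)=\begin{cases}
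\exp\{s^2/(2p-2)\}&\text{if }s\le s_p,\\
e^{(p-2)/2}\big(\cosh(s-s_p)+\kappa\sinh(s-s_p)\big)&\text{if }s\ge s_p.
\end{cases}
\end{equation}
Its two pieces correspond to the two kinds of steps.

In Hilbert space we can also treat $x$ of order $\sqrt n$. Here
$T(r)^2=r^2+1$. Consider the walk which makes radial steps until
$\|M_k\|^2+n-k\ge x^2$ and tangential steps afterwards. It leaves the ball
with probability
\[
B_n(x)=\P\Big\{\max_{0\le k\le n}\,(R_k^2+n-k)\ge x^2\Big\}.
\]

\begin{theorem}\label{hilbert}
For all $n$, $x$ and $2\le\delta\le x-2$,
\begin{equation}\label{sandwich}
B_n(x)\le D_{n,2}(x)\le(1+6/\delta)\,B_n(x-\delta).
\end{equation}
Consequently, if $W$ is a standard Brownian motion, then for every $u>0$
\[
\lim_{n\to\infty}D_{n,2}(u\sqrt n)
=\P\Big\{\max_{0\le t\le1}\,(W_t^2+1-t)\ge u^2\Big\}.
\]
\end{theorem}

We do not obtain an exact formula for $D_{n,p}$ at fixed $n$, nor an analogue
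of the last limit for $p>2$. Inequality \eqref{large} below gives $D_{n,p}(x)$
up to a factor depending on $p$ at all positive atoms of $R_n$, including
those of order $n$.

\medskip

On the line the bound $e^{-x^2/2}$ is due to Hoeffding \cite{Hoe63} and Azuma
\cite{Azu67}. The factor that it misses was recovered in
\cite{Eat74,Pin94a,Tal95,Ben04}. Dimension-free bounds for martingales in
Hilbert space were given by Kallenberg and Sztencel \cite{KS91} and Pinelis
\cite{Pin94b}. Recently Ju\v skevi\v cius and \v Sileikis \cite{JS26} derived
such bounds by comparing even moments of the norm with those of a Rademacher
sum. For $p=2$, \eqref{exp} follows from that comparison and \eqref{order} is
within reach of the methods of \cite{Pin94a}, so the new content of
Theorem~\ref{main} is the case $p>2$. In that case the known upper bounds for
$Q_p(x)$ have the forms
\[
2e^{-x^2/(2p-2)},\qquad e^{-(x-c\sqrt p)_+^2/2},\qquad e^{(p+3)/2}e^{-cx^2},
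\]
where $c$ denotes positive absolute constants. They are due, respectively, to
Pinelis \cite{Pin94b}, Juditsky and Nemirovski \cite{JN08}, and Naor
\cite{Nao12}, and were proved for general $2$-smooth spaces. For fixed $p>2$
the first two exceed $Q_p(x)$ by factors growing at least exponentially in
$x$. For $L_p$, inequality \eqref{exp} is the optimal version of the third.

From \cite{Pin94b} we borrow the use of a differential inequality along a
segment. There it is applied to $\cosh(\lambda\|z\|)$, and here to
$F(\lambda\|z\|)$, which loses nothing, to second order, under the steps of
$RW_{n,x}$. To find the missing factor we use one value of $\lambda$ on the
first part of the walk and a smaller value on the rest. On the second part we
compare with a Rademacher sum in the manner of Eaton, Pinelis and Bentkus.

\subsection{An extension to martingales with bounded variances}

Freedman's inequality \cite{Fre75} holds in $L_p$ at the price of the factor
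$N_p$ alone. In \cite{Pin94b} the variance is multiplied by $p-1$ instead.

\begin{theorem}\label{freedman}
Let $\|X_k\|\le1$ and $\langle M\rangle_k=\sum_{j\le k}\E(\|X_j\|^2\,|\,\F_{j-1})$.
For $x,v>0$,
\[
\P\{\|M_k\|\ge x\text{ and }\langle M\rangle_k\le v\text{ for some }k\}
\le N_p\,e^x\Big(\frac v{v+x}\Big)^{v+x}.
\]
\end{theorem}

\begin{proof}
Let $\lambda>0$, $\|h\|\le1$ and $g(t)=F(\lambda\|z+th\|)$. By
Lemmas~\ref{lemF} and \ref{lemD} below, $g'(0)$ is linear in $h$, and
$g''(t)\le\lambda^2\|h\|^2g(t)\le\lambda^2\|h\|^2e^{\lambda t}g(0)$ for
$t\ge0$. Taylor's formula gives
\[
g(1)\le g(0)\big(1+(e^\lambda-1-\lambda)\|h\|^2\big)+g'(0).
\]
Hence $F(\lambda\|M_k\|)\exp\{-(e^\lambda-1-\lambda)\langle M\rangle_k\}$ is a
positive super-martingale starting at $1$. Apply the maximal inequality, use
$F(\lambda x)\ge e^{\lambda x}/N_p$, and take $e^\lambda=1+x/v$.
\end{proof}

\section{Inequalities for norms reduce to inequalities for Rademacher sums}

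For $\mu>0$ put $H_\mu(r)=\mu^{-1}\log F(\mu r)$, $r\ge0$. Call a
non-decreasing function $G:\R\to[0,\infty)$ \emph{$\mu$-convex} if $G(s)$ is a
convex function of $e^{\mu s}$. For $G\in C^2$ this means $G''\ge\mu G'$. Such
a function is convex. The class is closed under shifts and averages.

\begin{theorem}\label{principle}
Let $(M_k)$ be a martingale in $L_p$ with bounded $M_0$, not necessarily $0$,
and $\|X_k\|\le a_k$. Let $G$ be $\mu$-convex, and put
$G_k(s)=\E\,G(s+\sum_{j>k}a_j\ve_j)$. Then for every stopping time $\tau\le n$
\[
\E\big(G(H_\mu(\|M_\tau\|))\,\big|\,\F_0\big)\le G_0\big(H_\mu(\|M_0\|)\big).
\]
\end{theorem}

The choice $G(s)=e^{\mu s}$ gives
\begin{align}
\E\big(F(\mu\|M_n\|)\,\big|\,\F_0\big)&\le F(\mu\|M_0\|)\prod_k\cosh(\mu a_k),
\label{mean}\\
\P\big\{\max_k\|M_k\|\ge x\,\big|\,\F_0\big\}
&\le\frac{F(\mu\|M_0\|)}{F(\mu x)}\prod_k\cosh(\mu a_k).\label{chernoff}
\end{align}
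The proof rests on two lemmas.

\begin{lemma}\label{lemF}
The function $F$ belongs to $C^2(\R)$. On $[0,\infty)$ the ratio $w=F'/F$ is
non-decreasing with values in $[0,1)$. Moreover:
\begin{itemize}
\item[a)] $\max\{F''(s),(p-1)F'(s)/s\}=F(s)$ for $s>0$;
\item[b)] $N_pF(s)\ge e^s$ for $s\ge0$, and
$N_pF(s)\le e^s(1+e^{-2(s-s_p)})$ for $s\ge s_p$;
\item[c)] $e^{(p-1)/2}\le N_p\le2e^{(p-1)/2}$;
\item[d)] if $0<\lambda\le\nu$, $0\le r\le r_1\le x$ and $\nu r_1\ge s_p$, then
\[
\frac{F(\nu r)}{F(\nu x)}\le2e^{-(\nu-\lambda)(x-r_1)}\,
\frac{F(\lambda r)}{F(\lambda x)}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Note that $1-\kappa^2=1/(p-1)$. On $[0,s_p]$ we have $w=s/(p-1)\le\kappa$ and
$F''/F=1/(p-1)+w^2\le1$, with equalities at $s_p$. So the two pieces of $F$
agree to second order. On $[s_p,\infty)$ we have $F''=F$ and $w'=1-w^2$. Thus
$w$ increases from $\kappa$ towards $1$, and $w'\le1/(p-1)$. It follows that
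$w(s)\le s/(p-1)$ for all $s\ge0$, and a) holds.

For $s\ge s_p$ we have
$N_pF(s)e^{-s}=1+\frac{1-\kappa}{1+\kappa}e^{-2(s-s_p)}$. Since $F(s)e^{-s}$
decreases on $[0,\infty)$, this gives b). The upper bound in c) follows from
$s_p\le p-3/2$. The lower bound follows from b) at $s=p-1$, because
$F(s)\le\exp\{s^2/(2p-2)\}$.

Since $w$ is non-negative and non-decreasing, $F(\nu r)/F(\lambda r)$ does not
decrease in $r$. So it suffices to check d) at $r=r_1$. There
$F(\nu r_1)/F(\nu x)\le2e^{-\nu(x-r_1)}$ by b), and
$F(\lambda x)/F(\lambda r_1)\le e^{\lambda(x-r_1)}$ because $w\le1$.
\end{proof}

Let $J_z(h)=\|z\|^{1-p}\int|z|^{p-2}zh$ be the norming functional of $z\ne0$,
and let $J_0=0$.

\begin{lemma}\label{lemD}
Let $f\in C^2(\R)$ be even and non-decreasing on $[0,\infty)$. Let
$z,h\in L_p$ and $r=r(t)=\|z+th\|$. Then $g(t)=f(r(t))$ is of class $C^2$,
$g'(0)=f'(\|z\|)J_z(h)$, and
\[
g''(t)\le\|h\|^2\max\{f''(r),\,(p-1)f'(r)/r\}\qquad\text{whenever }r>0.
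\]
\end{lemma}

\begin{proof}
If $r(t_0)=0$ for some $t_0$, then $g(t)=f((t-t_0)\|h\|)$ and the claims are
clear. Otherwise $r\in C^2$, and H\"older's inequality gives
\[
(r^p)''=p(p-1)\int|z+th|^{p-2}h^2\le p(p-1)r^{p-2}\|h\|^2 .
\]
This is the same as $rr''\le(p-1)(\|h\|^2-r'^2)$. Therefore
\[
g''\le f''(r)\,r'^2+\frac{(p-1)f'(r)}r\,\big(\|h\|^2-r'^2\big),
\]
and it remains to use $r'^2\le\|h\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{principle}]
Let $\|h\|\le a$, $b=\mu a$ and $g(t)=F(\mu\|z+th\|)$. The two lemmas give
$g''\le b^2g$. We have the identity
\[
g(1)=g(0)\cosh b+g'(0)\frac{\sinh b}b
+\int_0^1\big(g''-b^2g\big)(t)\,\frac{\sinh(b(1-t))}b\,dt .
\]
Taking $z=M_{k-1}$ and $h=X_k$, we get
\begin{equation}\label{step}
F(\mu\|M_k\|)\le F(\mu\|M_{k-1}\|)\big(\cosh(\mu a_k)+\xi_k\sinh(\mu a_k)\big),
\end{equation}
where $\xi_k=w(\mu\|M_{k-1}\|)J_{M_{k-1}}(X_k)/a_k$ satisfies $|\xi_k|\le1$ and
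$\E(\xi_k\,|\,\F_{k-1})=0$.

Write $Y_k=H_\mu(\|M_k\|)$. By \eqref{step}, $e^{\mu Y_k}$ is at most the
average of $e^{\mu(Y_{k-1}\pm a_k)}$ with weights $(1\pm\xi_k)/2$. Since $G_k$
is $\mu$-convex,
\[
G_k(Y_k)\le\frac{1+\xi_k}2\,G_k(Y_{k-1}+a_k)+\frac{1-\xi_k}2\,G_k(Y_{k-1}-a_k).
\]
Thus $G_k(Y_k)$ is a super-martingale. By Jensen's inequality $G\le G_k$, and
optional stopping completes the proof.
\end{proof}

As a first application, we show that if $0<x\le n$ and $n+x$ is an even
integer, then
\begin{equation}\label{large}
\P\{R_n\ge x\}\le D_{n,p}(x)\le4N_p^2\,\P\{R_n\ge x\}.
\end{equation}
The lower bound is clear. Binomial tails are log-concave, so there is $\mu>0$
with $\P\{R_n>s\}\le e^{-2\mu(s-x)}\P\{R_n\ge x\}$ for all real $s$. Take
$G(s)=(2N_pe^{\mu(s-x)}-1)_+$. Then $G(H_\mu(x))\ge1$, and
$\E\,G(R_n)=\int G'(s)\P\{R_n>s\}\,ds\le4N_p^2\,\P\{R_n\ge x\}$.

The upper bounds in Theorems~\ref{main}, \ref{asym} and \ref{freedman} use the
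space only through Lemma~\ref{lemD}. Hein\"avaara \cite{Hei25} proved that the
real span of two Hermitian matrices, with the Schatten $p$-norm, embeds
isometrically in $L_p$. That norm is differentiable away from $0$, so
Lemma~\ref{lemD} holds for it with its own norming functionals. Our walks lie
in a copy of $\ell_p^{2^n}$ and can be realized by diagonal matrices. Hence
these three theorems also hold for Hermitian matrices with the Schatten
$p$-norm, the suprema being taken over all dimensions.

\section{Proofs}

We write $Z$ for a standard normal variable, $\varphi$ for its density, and
$I(u)=\P\{Z\ge u\}$. Four more lemmas are needed.

\begin{lemma}\label{lemM}
Let $c_q$ be the supremum of $\E\|M_n\|^q$ over all walks with
$\sum a_k^2\le1$. Then $c_q\le(q-1)c_{q-2}$ for $q\ge p$, and
$c_p\le(p-1)^{p/2}$.
\end{lemma}

\begin{proof}
All $c_q$ are finite by \eqref{mean}. Put $\sigma_k^2=a_1^2+\dots+a_k^2$. By
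Lemma~\ref{lemD} with $f(r)=|r|^q$ and Taylor's formula,
\begin{align*}
\E\|M_k\|^q-\E\|M_{k-1}\|^q
&\le q(q-1)a_k^2\int_0^1(1-t)\,\E\|M_{k-1}+tX_k\|^{q-2}\,dt\\
&\le q(q-1)c_{q-2}\,a_k^2\int_0^1(1-t)(\sigma_{k-1}^2+t^2a_k^2)^{q/2-1}\,dt .
\end{align*}
The last factor of the integrand is non-decreasing in $t$, so replacing $1-t$
by $t$ does not decrease the integral. This gives the bound
$(q-1)c_{q-2}(\sigma_k^q-\sigma_{k-1}^q)$. Summing over $k$ proves the first
claim. The second, which is well known, follows from the first and
$c_{p-2}\le c_p^{1-2/p}$.
\end{proof}

The next lemma is Eaton's comparison inequality; see \cite{Eat74,Pin94a}.

\begin{lemma}\label{lemE}
If $g\ge0$ has a convex second derivative and $v=\sum a_j^2$, then
$\E\,g(\sum a_j\ve_j)\le\E\,g(\sqrt v\,Z)$.
\end{lemma}

\begin{proof}
The derivative of $u\mapsto g(c+\sqrt u)+g(c-\sqrt u)$ is the mean of $g''$
over $[c-\sqrt u,c+\sqrt u]$, which is non-decreasing in $u$. So this function
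is convex, and Jensen's inequality gives $\E g(c+a\ve_1)\le\E g(c+aZ)$.
Replace the variables one at a time.
\end{proof}

\begin{lemma}\label{lemR}
In the setting of Theorem~\ref{asym}, put $\gamma=\cosh\lambda$ and
$A=\gamma^ne^{-\lambda x}/(\lambda\sqrt{2\pi n})$.
\begin{itemize}
\item[a)] Uniformly in $i$ and $n/2\le N\le n$,
$\P\{R_N=i\}\le(2+o(1))(2\pi N)^{-1/2}\gamma^Ne^{-\lambda i}$.
\item[b)] For fixed $K$, uniformly in $0\le j\le K/\lambda^2$ and
$|t|\le K/\lambda$,
\[
\P\{\max_{k\le n-j}R_k\ge x+t\}\sim2A\gamma^{-j}e^{-\lambda t}.
\]
\end{itemize}
In particular $D_n(x)\sim2A$.
\end{lemma}

\begin{proof}
We have $\lambda\to0$, $x\sim\lambda n$ and $\lambda^2n\to\infty$. Write
$\P\{R_N=i\}=\gamma^Ne^{-\lambda i}\P\{\tilde R_N=i\}$, where $\tilde R$ has
independent $\pm1$ steps with mean $x/n\to0$. By the local limit theorem,
$\sqrt{2\pi N}\,\P\{\tilde R_N=i\}$ is at most $2+o(1)$, which is a). It tends
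to $2$ if $i\equiv N\pmod 2$ and $i-Nx/n=o(\sqrt n)$. This covers $N=n-j$ and
$i=x+O(1/\lambda)$. Summing a geometric series gives
$\P\{R_{n-j}\ge x+t\}\sim A\gamma^{-j}e^{-\lambda t}$. Now b) follows from the
reflection principle. The last claim follows from b), \eqref{bentkus} and the
monotonicity of $D_n$.
\end{proof}

For the Hilbert case let $\mathcal V$ be the cone of functions on $[0,\infty)$
generated by $1$, $s$ and $V^i(s)=(s-i^2)_+$, $i=1,2,\dots$. Define a linear
map $U:\mathcal V\to\mathcal V$ by $U1=1$, $Us=s+1$ and
\[
UV^i(s)=\frac{i+1}{2i}\big(s-(i-1)^2\big)_++\frac{i-1}{2i}\big(s-(i+1)^2\big)_+ .
\]

\begin{lemma}\label{lemH}
\begin{itemize}
\item[a)] $UV^i(s)\ge V^i(s+1)$, with equality for $s\ge(i+1)^2$.
\item[b)] If $j$ is an integer and $i+j$ is odd, then
$UV^i(j^2)=\E\,V^i((j+\ve_1)^2)$.
\item[c)] Let $p=2$, $z\in L_2$, $\|X\|\le1$ and $\E X=0$. Then
$\E\,V(\|z+X\|^2+1)\le UV(\|z\|^2+1)$ for all $V\in\mathcal V$.
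\end{itemize}
\end{lemma}

\begin{proof}
Without the positive parts the formula for $UV^i(s)$ equals $s+1-i^2$. This
gives a). In b) both sides vanish if $|j|\le i-1$, and both equal $j^2+1-i^2$
if $|j|\ge i+1$.

Claim c) is clear for $V=1$ and $V=s$. Let $V=V^i$ and $r=\|z\|$. Since
$\|z+X\|^2\le r^2+2\langle z,X\rangle+1$, convexity bounds the left side by
\[
\E\,(r^2+2r\ve_1+2-i^2)_+
=\max\big\{0,\ r^2+2-i^2,\ \tfrac12(r^2+2r+2-i^2)\big\}.
\]
The first two entries are at most $UV^i(r^2+1)$ by a). For the third,
\[
\frac{i+1}{2i}\big(r^2+1-(i-1)^2\big)-\frac12(r^2+2r+2-i^2)
=\frac{(r-i)^2}{2i}\ge0. \qedhere
\]
\end{proof}

We turn to the three theorems.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $y>0$, and put $\theta=y/x^2\in(0,1)$ and
$\zeta=\theta\sqrt y=y^{3/2}/x^2$. Note that $p-1=x^2(1-\theta)$.

\medskip\noindent\textbf{The bound \eqref{exp}.}
For $q\ge2$ and $0\le u\le2$,
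\begin{equation}\label{elem}
\Big(\frac{q-1}{q-1+u}\Big)^{q/2}\le e^{-u/2}.
\end{equation}
Indeed, the logarithm of the left side is convex in $u$, and at $u=2$ the claim
reads $\log\frac{q+1}{q-1}\ge\frac2q$. Put $b_q=c_q(q-1)^{-q/2}$. By
Lemma~\ref{lemM} and \eqref{elem}, $b_p\le1$ and $b_{q+2}\le b_q/e$ for
$q\ge p$. Write $y=2j+u$ with an integer $j\ge0$ and $0\le u<2$. Let $q=p+2j$,
so that $x^2=q-1+u$. Doob's inequality and \eqref{elem} give
\[
Q_p(x)\le c_qx^{-q}\le b_qe^{-u/2}\le e^{-j-u/2}=e^{-y/2}.
\]

\medskip\noindent\textbf{The upper bound in \eqref{order}.}
Here $C$ denotes absolute constants. Let $P$ be the probability that a given
walk reaches a norm $\ge x$. In view of \eqref{exp}, it is enough to show that
$P\le Ce^{-y/2}/\zeta$. We shall use
\begin{equation}\label{two}
e^{x^2/2}/F(x^2)\le2e^{-y/2},\qquad e^{-y/16}\le C/\sqrt y\le C/\zeta,
\end{equation}
the first of which follows from Lemma~\ref{lemF}. We may assume
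$\sum a_j^2=1$. Let $k\ge1$ be the first index for which
$v=\sum_{j>k}a_j^2\le\theta/2$.

Suppose that $v<\theta/4$. Then $x^2a_k^2>y/4$. Apply \eqref{chernoff} with
$\mu=x$, using $\cosh u\le e^{1+u^2/4}$ for the $k$th factor and
$\cosh u\le e^{u^2/2}$ for the others. We get
$P\le e^{1-y/16}e^{x^2/2}/F(x^2)$, which suffices by \eqref{two}.

Now let $\theta/4\le v\le\theta/2$. By \eqref{chernoff}, the walk reaches $x$
by time $k$ with probability at most $e^{-y/8}e^{x^2/2}/F(x^2)$. Let
$r=\|M_k\|$, and let $\pi_k$ be the conditional probability, given $\F_k$, of
reaching $x$ after time $k$. We claim that
\begin{equation}\label{claim}
\pi_k\le\frac C\zeta\,\frac{F(xr)}{F(x^2)}\,e^{x^2v/2}\qquad\text{on }\{r<x\}.
\end{equation}
Since $\E F(xr)\le e^{x^2(1-v)/2}$ by \eqref{mean}, this and \eqref{two} give
the required bound. To prove \eqref{claim}, put
\[
r_1=x(1-3\theta/4),\qquad\mu=x(1-\theta/4).
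\]
Then $\mu r_1\ge x^2(1-\theta)=p-1\ge s_p$.

\textbf{Case $r\le r_1$.} Apply \eqref{chernoff} from time $k$ with the
parameter $\nu=3x/2$, and then Lemma~\ref{lemF}\,d) with $\lambda=x$. This
gives \eqref{claim} with $C/\zeta$ replaced by
$2\exp\{-3y/8+5x^2v/8\}\le2e^{-y/16}$, which suffices.

\textbf{Case $r_1<r<x$.} Let $g(u)=e^u-1-u-u^2/2$ for $u\ge0$, and $g(u)=0$ for
$u<0$. Then $g''\ge g'\ge0$ and $g''$ is convex. The function
$G(s)=g(\mu(s-H_\mu(x))+1)/g(1)$ is $\mu$-convex and equals $1$ at $H_\mu(x)$.
By Theorem~\ref{principle} and Lemma~\ref{lemE},
\[
\pi_k\le C\,\E\,g\big(\mu(\sqrt v\,Z-d)\big),\qquad d=H_\mu(x)-H_\mu(r)-1/\mu .
\]
By Lemma~\ref{lemF}\,b), $d\ge x-r-(1+\log2)/\mu\ge x-r-3/x$. The density of
$\sqrt v\,Z$ at $t$ is at most $(2\pi v)^{-1/2}e^{x^2v/2-xt}$. Hence
\[
\pi_k\le\frac{Ce^{x^2v/2}}{\sqrt v}\int_d^\infty e^{\mu(t-d)-xt}\,dt
\le\frac{Ce^{x^2v/2}\,e^{-x(x-r)}}{\sqrt v\,(x-\mu)} .
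\]
Here $\sqrt v\,(x-\mu)\ge x\theta^{3/2}/8=\zeta/8$. Also
$e^{-x(x-r)}\le F(xr)/F(x^2)$, because $w\le1$. This proves \eqref{claim}.

\medskip\noindent\textbf{The lower bound in \eqref{order}.}
We construct walks with $n$ unit steps which aim at the norm $x\sqrt n$, and
let $n\to\infty$. By \eqref{T}, any $m\le n$ consecutive tangential steps
increase the squared norm by $(p-1)m+o(n)$, uniformly in $m$ and in the
starting point. Put $\beta=(p-1)/(2x)=x(1-\theta)/2$ and fix $\eta>0$.

First make $\lfloor(1-\theta)n\rfloor$ tangential steps. The norm becomes
$(x(1-\theta)+o(1))\sqrt n$. Then make radial steps. Suppose that after $tn$ of
them, for some $t\le\theta$, the norm is at least $(x+\eta-\beta u)\sqrt n$,
where $u=\theta-t$. At the first such time switch back to tangential steps. At
least $un$ steps remain, and
\[
(x+\eta-\beta u)^2+(p-1)u\ge(x-\beta u)^2+\eta^2+2x\beta u\ge x^2+\eta^2 .
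\]
So for large $n$ the walk is then certain to reach $x\sqrt n$.

Apply Donsker's theorem and let $\eta\to0$. With $d=(x-\beta)\theta$, the
formula for the maximum of a Brownian motion with drift gives
\begin{align*}
Q_p(x)\ge\P\Big\{\max_{t\le\theta}\,(W_t-\beta t)>d\Big\}
&=I\Big(\frac{d+\beta\theta}{\sqrt\theta}\Big)
+e^{-2\beta d}\,I\Big(\frac{d-\beta\theta}{\sqrt\theta}\Big)\\
&=I(\sqrt y)+e^{-y/2}e^{\zeta^2/2}I(\zeta).
\end{align*}
The standard bound $I(\zeta)\ge\varphi(\zeta)/(1+\zeta)$ completes the proof of
\eqref{order}. As $y\downarrow0$ the last expression tends to $1$. Since $Q_p$
is non-increasing, $Q_p(x)=1$ for $x^2\le p-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{asym}]
We use the notation of Lemma~\ref{lemR}. It suffices to show that $RW_{n,x}$
succeeds with probability at least $(2N_p-o(1))A$, and that every walk succeeds
with probability at most $(2N_p+o(1))A$.

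\medskip\noindent\textbf{The walk $RW_{n,x}$.}
Let $r_k$ be its norm at time $k$. Fix $L>s_p+1$ and $K>0$. Put
$m=\lfloor K/\lambda^2\rfloor$ and $\tau=\min\{k:\lambda r_k\ge L\}$.

Before time $\tau$, a radial step multiplies $F(\lambda r_k)$ on average by
$1+\lambda^2/2+o(\lambda^2)$. This is because $F\in C^2$ and $F''=F$ on
$[s_p,\infty)$. A tangential step increases $\log F(\lambda r_k)$ by
\[
(1+o(1))\,\lambda^2\,\frac{T(r_k)^2-r_k^2}{2(p-1)} .
\]
Let $\eta>0$. By \eqref{T}, this increase is positive, and it exceeds
$(1/2-\eta)\lambda^2$ unless $r_k$ is below a constant depending on $\eta$ and
$p$. For large $n$, tangential steps from such small norms occur only at the
start, and their number is bounded. Apart from these steps,
$F(\lambda r_k)\gamma^{-k}e^{\eta\lambda^2k}$ is therefore a sub-martingale up
to time $\tau$. Since $\eta$ is arbitrary,
\[
\E\,F(\lambda r_{\tau\wedge m})\,\gamma^{-(\tau\wedge m)}\ge1-o(1).
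\]
As $\lambda r_{\tau\wedge m}\le L+\lambda$ and $\gamma^{-m}\to e^{-K/2}$, we
obtain
\begin{equation}\label{laplace}
\liminf\E\big(\gamma^{-\tau};\ \tau\le m\big)\ge1/F(L)-e^{-K/2}.
\end{equation}

After time $\tau$ the norm moves as a simple random walk, at least until it
falls below $s_p/\lambda+1$. A simple random walk started at $r_\tau$ may fall
below this level and later reach $x$. By reflection, the probability that it
does so within $n-\tau$ steps is at most the probability that $R_k$ reaches
$x+r_\tau-2s_p/\lambda-2$ in that time. Hence, by Lemma~\ref{lemR}\,b), on
$\{\tau\le m\}$ the conditional probability of success is at least
\[
2A\gamma^{-\tau}\big(e^L-e^{2s_p-L}-o(1)\big).
\]
Combine this with \eqref{laplace}, and let $K\to\infty$ and then $L\to\infty$.
Since $e^L/F(L)\to N_p$, the lower bound follows.

\medskip\noindent\textbf{An arbitrary walk.}
Fix $K\ge4$, $0<\eta<1/4$ and $0<\alpha\le1/(2\sqrt K)$. Split the time into
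three consecutive parts, of lengths
\[
n_1=\lfloor\eta n\rfloor,\qquad n_2=n-n_1-m,\qquad m=\lfloor K/\lambda^2\rfloor .
\]
Then $m\to\infty$ and $n_2\sim(1-\eta)n$. Put $\mu=\alpha\lambda$ and
$H=H_\mu$. All error terms below are uniform over walks.

\emph{The first part.} By \eqref{chernoff}, the walk reaches $x$ by time $n_1$
with probability at most $N_p\gamma^{n_1}e^{-\lambda x}=o(A)$. Put
$r=\|M_{n_1}\|$. On $\{r\le\eta x/2\}$ apply \eqref{chernoff} from time $n_1$
with the parameter $\nu=(1+\eta/4)\lambda$, and then Lemma~\ref{lemF}\,d). The
conditional probability of a later success is at most
$\gamma^{n-n_1}F(\lambda r)/F(\lambda x)$ times
\[
2\exp\Big\{-\frac\eta4\lambda^2n
\Big(1-\frac\eta2-\Big(1+\frac\eta8\Big)(1-\eta)+o(1)\Big)\Big\}
=o\Big(\frac1{\lambda\sqrt n}\Big).
\]
By \eqref{mean}, this case also contributes $o(A)$. It remains to consider
$\eta x/2<r<x$. For such $r$ we have $\mu r\to\infty$, and Lemma~\ref{lemF}\,b)
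gives
\begin{equation}\label{Hlin}
H(x)-H(r)\ge x-r-o(1/\lambda).
\end{equation}

\emph{The last part.} Taking logarithms in \eqref{step}, we get
\[
H(\|M_k\|)-H(\|M_{k-1}\|)\le\frac\mu2+\xi_k\frac{\tanh\mu}\mu .
\]
The last term is a martingale difference bounded by $1$. So, if
$H(\|M_{n-m}\|)=s$, the conditional probability of reaching $x$ in the last $m$
steps is at most $D_m(H(x)-s-m\mu/2)$. We majorize this by a $\mu$-convex
function of $s$. Let
\[
\Gamma(u)=\begin{cases}2I(u)&\text{if }u\ge1,\\
2I(1)+2\varphi(1)(e^{1-u}-1)&\text{if }u\le1.\end{cases}
\]
Then $\Gamma\in C^2$ and $\Gamma''\ge-\Gamma'>0$. For $u\le1$ we have
$0\le\Gamma(u)-2I(u)\le e^{1-u}$. For large $m$,
\[
D_m(t)\le(1+\eta)\,\Gamma\big((1-\eta)t/\sqrt m\big)\qquad\text{for all }t\in\R.
\]
Indeed, this is trivial for $t\le0$. For $t/\sqrt m$ above a constant depending
on $\eta$, it follows from $D_m(t)\le e^{-t^2/(2m)}$. In between it follows
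from \eqref{bentkus}, reflection and the central limit theorem. Put
\[
G(s)=(1+\eta)\,\Gamma\big((1-\eta)(H(x)-s-m\mu/2)/\sqrt m\big).
\]
This function is $\mu$-convex because $\mu\sqrt m\le1/2\le1-\eta$, and
$G(H(x))\ge1$.

\emph{The middle part.} Stop the walk at the first time after $n_1$ when its
norm is at least $x$, or at time $n-m$ if that is earlier. By
Theorem~\ref{principle}, the conditional probability of success after time
$n_1$, given $\F_{n_1}$, is at most
\[
\Sigma=\sum_iG(H(r)+i)\,\P\{R_{n_2}=i\}.
\]
The atoms of $R_{n_2}$ are spaced by $2$, the function $G$ is increasing, and
$\lambda\to0$. So Lemma~\ref{lemR}\,a) gives
\[
\Sigma\le\frac{(1+o(1))\gamma^{n_2}}{\sqrt{2\pi n_2}}
\int_\R G(H(r)+t)e^{-\lambda t}\,dt .
\]
For $b>1$ put
\[
\Lambda(b)=b\int_\R\Gamma(u)e^{bu}\,du\le2e^{b^2/2}+\frac{be^b}{b-1}.
\]
A change of variables shows that the integral in the bound for $\Sigma$ equals
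\[
\frac{1+\eta}\lambda\,e^{-\lambda(H(x)-H(r))+\lambda m\mu/2}\,
\Lambda\Big(\frac{\lambda\sqrt m}{1-\eta}\Big).
\]
Now use \eqref{Hlin} and
$\E\,e^{\lambda r}\le N_p\E F(\lambda r)\le N_p\gamma^{n_1}$. We obtain
\[
\limsup\frac{D_{n,p}(x)}A\le N_p\,\frac{1+\eta}{\sqrt{1-\eta}}\,
e^{(\alpha-1)K/2}\,\Lambda\Big(\frac{\sqrt K}{1-\eta}\Big).
\]
Letting $\alpha\to0$ and $\eta\to0$, and then $K\to\infty$, gives the bound
$2N_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hilbert}]
The lower bound in \eqref{sandwich} is given by the walk described before the
theorem. For the upper bound we may assume $x^2>n$, since otherwise
$B_n(x-\delta)=1$. Put $\ell_k=x^2+1-(n-k)>1$ and $\Delta=2x+3$. Choose an
integer $i_0\equiv n+1\pmod2$ with $x-\delta-1\le i_0<x-\delta+1$. Then
$1\le i_0<x$. Let
\[
V_n(s)=\frac{(s-i_0^2)_+}{\ell_n-i_0^2}.
\]
For $k<n$, obtain $V_k$ from $UV_{k+1}$ by deleting the terms $V^i$ with
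$i^2\ge\ell_k$. Thus $V_k\le UV_{k+1}$, with equality on $[0,\ell_k]$. Every
$V^i$ that occurs in $V_k$ has $i^2<\ell_k$ and $i\equiv k+1\pmod2$.

By Lemma~\ref{lemH}\,a), $V_k(\ell_k)\ge V_{k+1}(\ell_{k+1})$. If
$i^2<\ell_{k+1}$, then $(i+1)^2\le\ell_k+\Delta$. So the equality case of the
same statement gives $V_k(\ell_k+\Delta)\le V_{k+1}(\ell_{k+1}+\Delta)$.
Consequently, for all $k$,
\begin{equation}\label{Vk}
V_k(\ell_k)\ge1,\qquad
V_k(\ell_k+\Delta)\le1+\frac\Delta{\ell_n-i_0^2}
\le1+\frac{2x+3}{(\delta-1)(x+1)}\le1+\frac6\delta .
\end{equation}

Take any walk with $\|X_k\|\le1$, and stop $V_k(\|M_k\|^2+1)$ at the first time
when $\|M_k\|^2+1\ge\ell_k$. By Lemma~\ref{lemH}\,c) the result is a
non-negative super-martingale. It is stopped at the latest when $\|M_k\|\ge x$.
Hence $D_{n,2}(x)\le V_0(1)$ by \eqref{Vk}.

Next let $\tau$ be the first $k\le n$ with $R_{k+1}^2\ge\ell_k$, or $\tau=n$ if
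there is none. By Lemma~\ref{lemH}\,b), the sequence $V_k(R_{k+1}^2)$ stopped
at $\tau$ is a martingale starting at $V_0(1)$. Since
$R_{\tau+1}^2\le\ell_\tau+\Delta$, its final value is at most $1+6/\delta$. If
$\tau<n$, then $R_{\tau+1}^2+n-(\tau+1)\ge x^2$. If $\tau=n$ and the final
value is positive, then $|R_{n+1}|\ge i_0+2$, and so
$|R_n|\ge i_0+1\ge x-\delta$. Thus the final value vanishes outside the event
which defines $B_n(x-\delta)$. This proves \eqref{sandwich}.

For $u\le1$ both sides of the limit relation equal $1$. For $u>1$ take
$\delta=n^{1/4}$ and apply Donsker's theorem. It applies because the Gaussian
norm $\max_{t\le1}|W_t|/\sqrt{u^2-1+t}$ has no atom at $1$.
\end{proof}

\begin{thebibliography}{Pin94b}

\bibitem[Azu67]{Azu67}
K.~Azuma. Weighted sums of certain dependent random variables.
{\em T\^ohoku Mathematical Journal}, 19:357--367, 1967.

\bibitem[Ben01]{Ben01}
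V.~Bentkus. An inequality for large deviation probabilities of sums of bounded
i.i.d.\ random variables. {\em Lithuanian Mathematical Journal}, 41:112--119, 2001.

\bibitem[Ben04]{Ben04}
V.~Bentkus. On Hoeffding's inequalities.
{\em Annals of Probability}, 32:1650--1673, 2004.

\bibitem[Dzi13]{Dz13}
D.~Dzindzalieta. Random walks maximizing the probability to visit an interval.
arXiv preprint, 2013.

\bibitem[Eat74]{Eat74}
M.~L. Eaton. A probability inequality for linear combinations of bounded random
variables. {\em Annals of Statistics}, 2:609--614, 1974.

\bibitem[Fre75]{Fre75}
D.~A. Freedman. On tail probabilities for martingales.
{\em Annals of Probability}, 3:100--118, 1975.

\bibitem[Hei25]{Hei25}
O.~Hein\"avaara. Tracial joint spectral measures.
{\em Inventiones Mathematicae}, 239, 2025.

\bibitem[Hoe63]{Hoe63}
W.~Hoeffding. Probability inequalities for sums of bounded random variables.
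{\em Journal of the American Statistical Association}, 58:13--30, 1963.

\bibitem[JN08]{JN08}
A.~Juditsky and A.~Nemirovski. Large deviations of vector-valued martingales in
2-smooth normed spaces. arXiv:0809.0813, 2008.

\bibitem[J\v S26]{JS26}
T.~Ju\v skevi\v cius and M.~\v Sileikis. Concentration inequalities for
vector-valued martingales. arXiv:2610.31449, 2026.

\bibitem[KS91]{KS91}
O.~Kallenberg and R.~Sztencel. Some dimension-free features of vector-valued
martingales. {\em Probability Theory and Related Fields}, 88:215--247, 1991.

\bibitem[Nao12]{Nao12}
A.~Naor. On the Banach-space-valued Azuma inequality and small-set isoperimetry
of Alon--Roichman graphs. {\em Combinatorics, Probability and Computing},
21:623--634, 2012.

\bibitem[Pin94a]{Pin94a}
I.~Pinelis. Extremal probabilistic problems and Hotelling's $T^2$ test under a
symmetry condition. {\em Annals of Statistics}, 22:357--368, 1994.

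\bibitem[Pin94b]{Pin94b}
I.~Pinelis. Optimum bounds for the distributions of martingales in Banach
spaces. {\em Annals of Probability}, 22:1679--1706, 1994.

\bibitem[Tal95]{Tal95}
M.~Talagrand. The missing factor in Hoeffding's inequalities.
{\em Annales de l'IHP Probabilit\'es et Statistiques}, 31:689--702, 1995.

\end{thebibliography}
\end{document}
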